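\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\braket}[2]{\langle#1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Optimally Robust Dual Adversary Quantum Query Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solution of value $A$ to the dual of the general adversary bound yields a quantum algorithm with $O(A)$ queries. Czekanski, Kimmel, and Witter showed that this survives small violations of the constraints, under a condition on the singular values of the solution. We remove that condition and determine what an approximate solution is worth at every precision. If each constraint is violated by at most $\eps\le 1/2$, and the function has at most $r$ inputs of value $1$, then
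\[
O\left(A\left(1+\frac{\log r}{\log(A/\eps)}\right)\right)
\]
queries suffice. This is optimal for all $A\ge2$, $\eps$, and $r$. In particular, for any fixed $\gamma>0$, an error of $r^{-\gamma}$ costs only a constant factor in queries and in qubits. The main step is to show that an approximate solution forces the eigenvalue counts of every adversary matrix to grow geometrically. As an application, we approximate quantum query complexity to within a constant factor in classical time almost linear in the number of constraints. We also show that the positive-weight adversary bound is tight whenever $r$ is polynomial in the query complexity, and that the space bound of Czekanski, Kimmel, and Witter is optimal.
\end{abstract}

\section{Introduction}

The bounded-error quantum query complexity of a Boolean function is, up to a constant factor, the value of a semidefinite program (SDP) called the general adversary bound \cite{HLS07,Rei09,Rei11}. The dual of this program asks for a set of vectors that satisfies one equation for each pair of inputs with different function values. A vector set with objective value $A$ and dimension $m$ for an $n$-bit function can be compiled into an algorithm with $O(A)$ queries and $O(\log(nmA))$ qubits. However, vectors that come from a numerical solver or from dimension reduction satisfy each equation only up to some error $\eps$. How small must $\eps$ be for the same guarantees to hold? And what can be recovered when it is larger?

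Czekanski, Kimmel, and Witter \cite{CKW23} addressed the first question with a robust dual adversary algorithm. It tolerates an error of order $s/\sqrt{n_1}$, where $n_1$ is the number of $1$-valued inputs and $s$ is the last singular value retained from a matrix built out of the vectors. The discarded singular values must be small and separated from $s$, so the tolerance can be arbitrarily small for an ill-conditioned solution. They also proved that $O(\log(nn_1))$ qubits suffice for a query-optimal algorithm. They left lower bounds open.

Our main result, Theorem~\ref{thm:main}, answers both questions up to constant factors. Let $r$ be the smaller of the number of $1$-valued inputs and the number of $0$-valued inputs, and set
\begin{equation}\label{eq:K}
K=1+\frac{\log r}{\log(A/\eps)}.
\end{equation}
For every $\eps\le1/2$, and with no assumption on singular values, there is an algorithm with $O(KA)$ queries and $O(K\log(nmA))$ qubits. So an error of $r^{-0.01}$ already gives the guarantees of an exact solution. If $r$ is polynomial in $A$, then even an error of $1/2$ does. We prove in Theorem~\ref{thm:lower} that the factor $K$ in the query bound is necessary throughout the range of parameters. The same examples need $\Omega(\log r)$ qubits, which matches both our space bound and that of \cite{CKW23}.

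The difficulty is that many small errors can add up. The usual algorithm is sensitive to a factorization norm of the matrix of errors, and a matrix with $r$ rows and entries of size $\eps$ can have norm $\eps\sqrt r$. Tensor powers shrink the entries, but they raise $A$ to a power. We instead test the approximate solution against an optimal solution $\Gamma$ of the \emph{primal} program. The errors contract the Frobenius norm by a factor $\eps$, however large $r$ is. We apply this fact to smoothed spectral projectors of $\Gamma$, and find that the number of eigenvalues above a threshold grows by a factor $1/\eps$ whenever the threshold drops by $16A$. There are at most $r$ positive eigenvalues, so $\|\Gamma\|$ cannot be large. A second argument, based on entropy, supplies the term $\log A$ in the denominator of \eqref{eq:K}.

This approach has a limitation. When $\eps\le 1/(2\sqrt{\min\{r,2nm+1\}})$, we build the algorithm directly from the given vectors. For larger errors the vectors certify the cost of the algorithm, but the algorithm itself comes from an optimal solution of the SDP.

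Such certificates are cheap to find, because first-order methods are fast at low precision. In Theorem~\ref{thm:solver} we use this to approximate the quantum query complexity of a function with domain $X$ to within a factor $O(1/\gamma)$ in time $|X|^{2+\gamma}\poly(n)$. For comparison, the SDP can have $|X|^2/4$ constraints.

\subsection{Related Work}

\paragraph{Approximate Solutions}
The closest result is \cite[Theorem 16]{CKW23}, described above. Approximate span programs \cite{IJ19,Jef19} allow an error that is measured by the norm of a witness. Our Lemma~\ref{lem:direct} is Jeffery's algorithm for these programs \cite[Theorem 3.1]{Jef19} in the language of the dual adversary, and we do not claim it as new. Ben-David and Ebtehaj \cite{BE26} relax the adversary bound by allowing errors on average over an input distribution. We are not aware of an earlier tight bound in terms of the error per constraint.

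\paragraph{Space Complexity}
Barnum, Saks, and Szegedy \cite{BSS03} bound the workspace of an optimal algorithm by about $\log|X|$ qubits, and \cite{CKW23} replaces $|X|$ by $r$. Jeffery \cite{Jef19} relates space to span program size and obtains lower bounds for almost all functions. Recent work proves query--space tradeoffs for specific problems \cite{HHL26,GJX26,MZ26}. Our space lower bound is a standard counting argument, applied to a family of functions that share one approximate solution.

\paragraph{Techniques}
The commutator estimate behind our spectral filter is standard in the theory of operator Lipschitz functions \cite{AP16}, and the way we iterate it resembles region growing \cite{LR99}. Our entropy argument adapts work on exact learning. Kothari \cite{Kot14} gives a quantum halving algorithm for identifying an input from a small set. Aaronson and Ben-David \cite{AB16} bound classical query complexity using the logarithm of the domain size. Arunachalam et al.\ \cite{ACL21} use the adversary method to find an informative bit and then track entropy, which is the idea we borrow; see \cite{AGM26} for recent work in this area. We combine it with the weighted decision trees of \cite{BT20,CMP22}. The adversary matrix in our lower bound has the linearly decreasing spectrum used in \cite{BS13,Bel23}, and our solver follows the method of Arora and Kale \cite{AK16}.

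\subsection{Open Questions}

Our hard instances are partial functions. We do not know whether the factor $K$ is necessary for total functions throughout the range of parameters.

It would also be useful to have a closed-form algorithm, written in terms of the approximate vectors, that attains Theorem~\ref{thm:main} for every $\eps$.

Finally, the worst-case space needed by a query-optimal algorithm lies between $\frac12\log r-O(\log n)$ and $\log r+O(\log n)$ qubits. We have not determined the leading constant.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. For a matrix $M$, we write $\|M\|$ for the spectral norm and $\|M\|_F$ for the Frobenius norm, and $\circ$ denotes the entrywise product. The norm $\gamma_2(M)$ is the least $\eta$ for which we can write $M_{xy}=\braket{p_x}{q_y}$ with all $\|p_x\|^2,\|q_y\|^2\le\eta$. Every real matrix satisfies \cite[Lemma 4.2]{LMSS07}
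\begin{equation}\label{eq:john}
\gamma_2(M)\le\sqrt{\rank M}\,\max_{x,y}|M_{xy}|.
\end{equation}

Throughout, $f:X\to\{0,1\}$ is a nonconstant function with $X\subseteq\{0,1\}^n$ and $n\ge2$. We put $X_b=f^{-1}(b)$, $n_b=|X_b|$, and $r=\min\{n_0,n_1\}$. The matrix $\Delta_j$ has $(x,y)$ entry $1$ if $x_j\ne y_j$ and $0$ otherwise.

We use the model of \cite{CKW23}. An algorithm with $T$ queries and $S$ qubits alternates $T+1$ fixed unitaries on $S$ qubits with the oracle $O_x:\ket{j}\ket{b}\mapsto\ket{j}\ket{b\oplus x_j}$, and ends with a two-outcome measurement. It computes $f$ if it is correct with probability at least $2/3$ on every $x\in X$. The least possible $T$ is $Q(f)$.

\begin{definition}[Approximate Deciding Vector Set]
A \emph{vector set} of \emph{dimension} $m$ is a family $\{\ket{v_{x,j}}\in\R^m\}_{x\in X,j\in[n]}$. Its \emph{size} is $\max_x\sum_j\|v_{x,j}\|^2$. Its \emph{error matrix} $E\in\R^{X\times X}$ is given by
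\begin{equation}
E_{xy}=1-\sum_{j:x_j\ne y_j}\braket{v_{x,j}}{v_{y,j}}\qquad\text{if }f(x)\ne f(y),
\end{equation}
and $E_{xy}=0$ otherwise. We write $\hat E$ for the $X_1\times X_0$ block of $E$. The vector set is \emph{$\eps$-deciding} for $f$ if $|E_{xy}|\le\eps$ for all $x,y$.
\end{definition}

Real vectors suffice. Stacking the real and imaginary parts of complex vectors doubles the dimension, preserves the size, and replaces $E$ by its real part.

The general adversary bound $\Adv(f)$ is the least size of a $0$-deciding vector set, and $1\le\Adv(f)\le n$. An \emph{adversary matrix} is a real symmetric $\Gamma\in\R^{X\times X}$ with $\Gamma_{xy}=0$ whenever $f(x)=f(y)$. We rely on the following known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] \cite{HLS07,Rei09,Rei11} We have $Q(f)=\Theta(\Adv(f))$, and $\Adv(f)$ is the maximum of $\|\Gamma\|$ over adversary matrices with $\|\Gamma\circ\Delta_j\|\le1$ for all $j$.
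\item[(b)] \cite{LMR11} Let $g$ be a function on $\{0,1\}^n$ with any finite range. Suppose that a vector set of size $A$ makes $\sum_{j:x_j\ne y_j}\braket{v_{x,j}}{v_{y,j}}$ equal to $1$ when $g(x)\neq g(y)$ and to $0$ otherwise. Then $g$ can be computed with error $1/100$ using $O(A)$ queries.
\item[(c)] \cite[Theorem 9]{CKW23} Some algorithm computes $f$ with $O(\Adv(f))$ queries and $O(\log(nr))$ qubits.
\end{enumerate}
\end{theorem}

\section{Optimal Robustness of the Dual Adversary}\label{sec:robust}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
Let $A\ge1$ and $0<\eps\le1/2$, and suppose that $f$ has an $\eps$-deciding vector set of size at most $A$ and dimension $m$. Let $K=1+\log r/\log(A/\eps)$. Then some algorithm computes $f$ with
\[
O(KA)\ \text{queries}\qquad\text{and}\qquad O\bigl(\min\{\log(nr),\,K\log(nmA)\}\bigr)\ \text{qubits}.
\]
The implied constants are absolute.
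\end{theorem}

The query bound combines two estimates. The first gains from small $\eps$, and the second gains from large $A$.

\subsection{Solutions with Small Error}

\begin{theorem}\label{thm:spectral}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\Adv(f)\le16A\left(1+\frac{\log r}{\log(1/\eps)}\right).
\]
\end{theorem}

We use two lemmas, both proved in Appendix~\ref{app:robust}. The first is weak duality with the error term kept.

\begin{lemma}\label{lem:weak}
If a vector set has size at most $A$ and error matrix $E$, then every adversary matrix $M$ satisfies
\[
\|M-M\circ E\|\le A\max_j\|M\circ\Delta_j\|.
\]
\end{lemma}

The second lemma produces matrices to which the first can be applied. It flattens the two ends of the spectrum of an adversary matrix and removes the middle.

\begin{lemma}[Spectral Filter]\label{lem:filter}
For all $s,w>0$ there is an odd function $g:\R\to[-1,1]$, equal to $0$ on $[0,s]$ and to $1$ on $[s+w,\infty)$, with the following property. If $\Gamma$ is an adversary matrix, then so is $g(\Gamma)$, and for all $j$,
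\[
\|g(\Gamma)\circ\Delta_j\|\le\frac4w\|\Gamma\circ\Delta_j\|.
\]
\end{lemma}

Here $g$ is applied to the eigenvalues of $\Gamma$. The proof expresses $\|\Gamma\circ\Delta_j\|$ as the norm of a commutator and uses the Fourier transform of $g'$.

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
By Theorem~\ref{thm:known}(a), there is an adversary matrix $\Gamma$ with $\|\Gamma\|=\Adv(f)$ and $\|\Gamma\circ\Delta_j\|\le1$ for all $j$. Its nonzero eigenvalues are the nonzero singular values of its $X_1\times X_0$ block, together with their negatives. Let $N(t)$ count the eigenvalues that are at least $t$, with multiplicity. Then $N(\|\Gamma\|)\ge1$, and $N(t)\le r$ for $t>0$.

Set $w=16A$. We claim that
\begin{equation}\label{eq:growth}
N(t-w)\ge N(t)/\eps\qquad\text{for all }t>w.
\end{equation}
Take $g$ from Lemma~\ref{lem:filter} with $s=t-w$, and let $M=g(\Gamma)$. Lemmas~\ref{lem:weak} and~\ref{lem:filter} give
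\[
\|M-M\circ E\|\le 4A/w=1/4.
\]
Let $P$ project onto the eigenvectors of $\Gamma$ whose eigenvalues have absolute value at least $t$. Then $\|MP\|_F=\|P\|_F=\sqrt{2N(t)}$, so
\begin{equation}\label{eq:low}
\|M\circ E\|_F\ge\|(M\circ E)P\|_F\ge\|MP\|_F-\tfrac14\|P\|_F=\tfrac34\sqrt{2N(t)}.
\end{equation}
On the other hand, $M$ has norm at most $1$ and rank at most $2N(t-w)$. Every entry of $E$ has absolute value at most $\eps$, so
\begin{equation}\label{eq:up}
\|M\circ E\|_F\le\eps\|M\|_F\le\eps\sqrt{2N(t-w)}.
\end{equation}
Together, \eqref{eq:low} and \eqref{eq:up} give $N(t-w)\ge\frac{9}{16\eps^2}N(t)$. This implies \eqref{eq:growth} because $\eps\le1/2$.

Let $k$ be the largest integer with $kw<\|\Gamma\|$. Applying \eqref{eq:growth} $k$ times, we get $r\ge N(\|\Gamma\|-kw)\ge\eps^{-k}$. Hence $k\le\log r/\log(1/\eps)$, and the theorem follows from $\|\Gamma\|\le(k+1)w$.
\end{proof}

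\subsection{Solutions with Large Size}

The second estimate uses only the lengths of the vectors.

\begin{theorem}\label{thm:entropy}
Let $A\ge1$. Suppose that numbers $a_{x,j}\ge0$ satisfy $\sum_ja_{x,j}^2\le A$ for all $x\in X$, and
\begin{equation}\label{eq:positive}
\sum_{j:x_j\ne y_j}a_{x,j}a_{y,j}\ge\frac12\qquad\text{for all }x\in X_1,\ y\in X_0.
\end{equation}
Then $Q(f)=O\bigl(A(1+\log r/\log(2A))\bigr)$.
\end{theorem}

Set $\tau=(32A)^{-2}$. We call a distribution $\mu$ on $X_1$ \emph{settled} if there is a string $z\in\{0,1\}^n$ with $\Pr_{x\sim\mu}[x_j\ne z_j]\le\tau$ for all $j$. The next two lemmas are proved in Appendix~\ref{app:robust}.

\begin{lemma}\label{lem:test}
Under the hypotheses of Theorem~\ref{thm:entropy}, let $\mu$ be settled. Then there is a test with $O(A)$ queries that accepts each $y\in X_0$ with probability at most $1/100$, and accepts $x\sim\mu$ with probability at least $24/25$.
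\end{lemma}

The test estimates a weighted Hamming distance from $z$.

\begin{lemma}\label{lem:tree}
For every distribution $\mu$ on $X_1$, there is a function $g$ on $\{0,1\}^n$ that can be computed with error $1/100$ using $O(A(1+\log n_1/\log(2A)))$ queries and has the following properties. It takes a special value $\bot$ with $\mu$-probability at most $1/25$. Each of its other values has positive $\mu$-probability, and conditioning $\mu$ on that value gives a settled distribution.
\end{lemma}

The idea is to keep reading bits until the distribution is settled. A bit whose rarer value has probability $p$ has an amortized quantum cost of $O(\sqrt p)$ queries, and it carries at least $p\log(1/p)$ bits of entropy. Only $\log n_1$ bits of entropy are available.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Negating $f$ if necessary, assume that $r=n_1$. Fix a distribution $\mu$ on $X_1$, and compute the function $g$ of Lemma~\ref{lem:tree}. If the result is $\bot$, reject. Otherwise, run the test of Lemma~\ref{lem:test} for the corresponding conditional distribution. This takes at most $T=O(A(1+\log r/\log(2A)))$ queries, where $T$ does not depend on $\mu$.

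Each $y\in X_0$ is accepted with probability at most $1/100$, whichever test is run. An input $x\sim\mu$ is rejected with probability at most $1/100+1/25+1/25<1/10$.

Now consider all $T$-query algorithms that accept each $y\in X_0$ with probability at most $1/100$. Their vectors of acceptance probabilities on $X_1$ form a convex set. For every $\mu$, this set has a point whose $\mu$-average is at least $9/10$. By the minimax theorem, its closure has a point with every coordinate at least $9/10$. A nearby point of the set gives an algorithm that computes $f$.
\end{proof}

\subsection{Combining the Bounds}

To control the space we need one more lemma, also proved in Appendix~\ref{app:robust}.

\begin{lemma}\label{lem:direct}
Fix $\eta<1$. From a vector set of size at most $A$, where $A\geq 1$, with dimension $m$ and $\gamma_2(\hat E)\le\eta$, one can construct an algorithm that computes $f$ with $O(A)$ queries and $O(\log(nmA))$ qubits. The hypothesis holds with $\eta=1/2$ for every $\eps$-deciding vector set with
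\[
\eps\le\frac{1}{2\sqrt{\min\{r,\,2nm+1\}}}.
\]
\end{lemma}

The singular value conditions of \cite[Theorem 16]{CKW23} imply $\gamma_2(\hat E)<0.53$, as we check after the proof. So this lemma applies to every vector set covered by that theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Cauchy--Schwarz, the numbers $a_{x,j}=\|v_{x,j}\|$ satisfy \eqref{eq:positive}, so Theorems~\ref{thm:spectral} and~\ref{thm:entropy} both apply. Since
\[
\log(A/\eps)\le2\max\{\log(1/\eps),\log(2A)\},
\]
the better of the two bounds gives $\Adv(f)=O(KA)$. Theorem~\ref{thm:known}(c) then gives an algorithm with $O(KA)$ queries and $O(\log(nr))$ qubits.

If $\eps\le1/(2\sqrt{2nm+1})$, then Lemma~\ref{lem:direct} gives a second algorithm with $O(A)$ queries and $O(\log(nmA))$ qubits, and we use whichever needs less space. Otherwise $\log(A/\eps)=O(\log(nmA))$. In that case $\log r\le K\log(A/\eps)=O(K\log(nmA))$, and the first algorithm meets both space bounds.
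\end{proof}

\begin{corollary}
Let $0<\gamma\le1$. If $\eps\le Ar^{-\gamma}$ in Theorem~\ref{thm:main}, then $O(A/\gamma)$ queries and $O(\log(nmA)/\gamma)$ qubits suffice. If $r\le\poly(n)$ and $A/\eps\ge n^{\Omega(1)}$, then $O(A)$ queries and $O(\log n)$ qubits suffice.
\end{corollary}

\begin{proof}
In the first case $K\le1+1/\gamma$. In the second case $K=O(1)$ and $\log(nr)=O(\log n)$.
\end{proof}

The positive-weight adversary bound $\Adv^+(f)$ is the least $A$ for which the hypotheses of Theorem~\ref{thm:entropy} hold with $1$ in place of $1/2$ \cite{SS06}. It is at most $\Adv(f)$.

\begin{corollary}\label{cor:positive}
If $r\le Q(f)^{O(1)}$, then $Q(f)=\Theta(\Adv^+(f))$.
\end{corollary}

\begin{proof}
Let $A=\Adv^+(f)$. Theorem~\ref{thm:entropy} gives $Q(f)=O(A\log(2Q(f)))$, so $\log(2A)=\Omega(\log(2Q(f)))$. Hence $\log r/\log(2A)=O(1)$, and a second application gives $Q(f)=O(A)$.
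\end{proof}

\section{Limits on Robustness and Compression}\label{sec:lower}

We now show that both bounds in Theorem~\ref{thm:main} are attained, even by vector sets of dimension $1$.

\begin{theorem}\label{thm:lower}
Let $A\ge2$, let $0<\eps\le1/2$, and let $k\ge1$ be an integer. There is a partial function $f$ on $n=O(k(A/\eps)^5)$ bits, with $\log r=\Theta(k\log(A/\eps))$, such that:
\begin{enumerate}
\item $f$ has an $\eps$-deciding vector set of size at most $A$ and dimension $1$;
\item $\Adv(f)\ge kA/\sqrt2$;
\item every algorithm that computes $f$ with $T$ queries uses at least $\frac12\log r-\log T-O(1)$ qubits.
\end{enumerate}
\end{theorem}

The domain of $f$ will be a code in which all distances are nearly equal. This makes the constraints easy to satisfy approximately. The function is hard because the $0$-valued and $1$-valued inputs look alike on small sets of positions. Call $C\subseteq\Sigma^L$ \emph{$t$-wise independent} if any $t$ coordinates of a uniformly random element of $C$ are uniform on $\Sigma^t$. We prove the following lemmas in Appendix~\ref{app:lower}.

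\begin{lemma}\label{lem:code}
Let $0<\eps\le1/2$, let $q\ge16/\eps^2$ be a prime power, and let $L=\lceil10k/\eps\rceil$. There are disjoint $2k$-wise independent sets $C_0,C_1,C_2\subseteq\F_q^L$, each with $q^{4k}$ elements, such that any two distinct words in their union agree in at most $\eps L$ positions.
\end{lemma}

\begin{lemma}\label{lem:adversary}
Let $0<p<1$. Encode the symbols of an alphabet $\Sigma$ as distinct bit strings of equal length, so that each bit either is constant or equals $1$ on exactly a fraction $p$ of $\Sigma$. Let $C_0,C_1\subseteq\Sigma^L$ be disjoint and $2k$-wise independent, where $L\ge2k$. If $f$ takes the value $b$ on the symbol-by-symbol encoding of every word in $C_b$, then $\Adv(f)\ge k/\sqrt{p(1-p)}$.
\end{lemma}

\begin{lemma}\label{lem:count}
On a fixed domain, algorithms with $T$ queries and $S$ qubits compute at most $2^{c(S,T)}$ different functions, where $c(S,T)=2\cdot4^S(T+2)\log(39(T+2))$.
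\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The quantity $A_0=1/\sqrt{p(1-p)}$ equals $2$ at $p=1/2$, and it grows by a factor of at most $\sqrt2$ when $p$ is halved. So we can choose a power $p$ of $1/2$ with $A/\sqrt2\le A_0\le A$. Let $q$ be the power of $2$ with $4(A/\eps)^2\le q<8(A/\eps)^2$. Since $1/p\le A_0^2\le q$, there is a set $Y\subseteq\F_q$ with exactly $pq$ elements.

Encode $\alpha\in\F_q$ by $q^2$ bits, where bit $(\beta,\beta')\in\F_q^2$ records whether $\beta\alpha+\beta'\in Y$. Each encoding has $pq^2$ ones. For $\alpha\ne\alpha'$, the map $(\beta,\beta')\mapsto(\beta\alpha+\beta',\beta\alpha'+\beta')$ is a bijection, so the two encodings differ in exactly $2p(1-p)q^2$ bits. A bit with $\beta=0$ is constant, and every other bit equals $1$ on a fraction $p$ of $\F_q$.

Take $C_0,C_1,C_2$ from Lemma~\ref{lem:code}, and let $X$ consist of the encodings of their words. Let $f$ be $0$ on $C_0$ and $1$ on $C_1$. We choose its values on $C_2$ below. With $N=q^{4k}$, we have $N\le r\le3N/2$ and $n=Lq^2$, which gives the stated parameters.

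\textbf{Part 1:} Put $\sigma^2=1/(2p(1-p)n)$ and $\theta^2=\sqrt{(1-p)/p}$. Set $v_{x,j}=\sigma\theta$ if $x_j=1$, and $v_{x,j}=\sigma/\theta$ if $x_j=0$. The size is
\[
\sigma^2n\bigl(p\theta^2+(1-p)/\theta^2\bigr)=A_0\le A.
\]
If $x\neq y$ encode words that differ in $d$ positions, then
\[
\sum_{j:x_j\ne y_j}v_{x,j}v_{y,j}=\sigma^2\cdot2p(1-p)q^2d=\frac dL\in[1-\eps,1].
\]

\textbf{Part 2:} Lemma~\ref{lem:adversary} gives $\Adv(f)\ge kA_0\ge kA/\sqrt2$.

\textbf{Part 3:} The first two parts hold for all $2^N$ choices of $f$ on $C_2$. At most $N^2$ pairs $(S,T)$ have $c(S,T)\le N/2$. By Lemma~\ref{lem:count}, these pairs account for at most $N^22^{N/2}$ functions, which is less than $2^N$ because $N\ge64^4$. Choose $f$ outside this collection. Then every algorithm for $f$ has $c(S,T)>N/2\ge r/3$. The claim follows because $c(S,T)=O(4^ST^2)$.
\end{proof}

\begin{corollary}
Let $A\ge2$, $0<\eps\le1/2$, and $R\ge1$. Among functions with $r\le R$ that have an $\eps$-deciding vector set of size at most $A$, the largest quantum query complexity is
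\[
\Theta\left(A\left(1+\frac{\log R}{\log(A/\eps)}\right)\right).
\]
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bound, take $q$ as in the last proof, so that $\log q=\Theta(\log(A/\eps))$. If $R\ge2q^4$, apply Theorem~\ref{thm:lower} with $k=\lfloor\log(R/2)/(4\log q)\rfloor$.

If $R<2q^4$, the claimed bound is $\Theta(A)$. Use OR on $n=\lfloor A^2\rfloor$ bits, restricted to inputs of weight at most $1$. It has $r=1$ and needs $\Omega(A)$ queries \cite{BBBV97}. Setting $v_{0^n,j}=n^{-1/4}$, and $v_{x,j}=n^{1/4}x_j$ for $x\ne0^n$, gives an exact solution of size $\sqrt n\le A$.
\end{proof}

Part 3 of Theorem~\ref{thm:lower} also limits compression. With $A=2$ and $\eps\le1/(2k)$, we get $r=n^{\Theta(k)}$, and every query-optimal algorithm needs $\Omega(k\log n)$ qubits. So the logarithmic space bound of \cite{CKW23} for polynomially bounded $r$ does not extend to superpolynomial $r$, whatever method of compression is used.

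Finally, the threshold $1/\sqrt{nm}$ in Lemma~\ref{lem:direct} is sharp up to a constant factor.

\begin{theorem}
Let $k\ge1$, and let $n\ge16k^2$ be a power of $2$. There is a partial function $f$ on $n$ bits with $\Adv(f)\ge2k$ that has a $(2k/\sqrt n)$-deciding vector set of size $2$ and dimension $1$.
\end{theorem}

\begin{proof}
Let $\mathrm{Tr}:\F_n\to\F_2$ be the trace. Let $X_0$ consist of the strings $(\mathrm{Tr}\,h(\alpha))_{\alpha\in\F_n}$, where $h$ ranges over polynomials of degree at most $2k$ over $\F_n$. Let $X_1=X_0+(\mathrm{Tr}\,\alpha^{2k+1})_{\alpha}$. Both sets are $2k$-wise independent, by interpolation.

Weil's bound \cite[Theorem 5.38]{LN97} states that $|\sum_\alpha(-1)^{\mathrm{Tr}\,h(\alpha)}|\le(\deg h-1)\sqrt n$ when $\deg h$ is odd. So the distance between any $x\in X_1$ and $y\in X_0$ is within $k\sqrt n$ of $n/2$. In particular, the two sets are disjoint. Take $v_{x,j}=\sqrt{2/n}$ for all $x$ and $j$, and apply Lemma~\ref{lem:adversary} with $\Sigma=\{0,1\}$ and $p=1/2$.
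\end{proof}

\section{Query Complexity from a Low-Precision Solution}\label{sec:solver}

The SDP has $n_0n_1$ equality constraints. A first-order method can process all of them quickly in each iteration, but the number of iterations is polynomial in $1/\eps$. At a precision of $1/\sqrt r$, this costs a fixed power of $r$. Theorem~\ref{thm:spectral} lets us make that power as small as we like. We count operations on real numbers, including square roots, exponentials, and Gaussian samples.

\begin{theorem}\label{thm:solver}
There is a randomized classical algorithm that takes the lists $X_0,X_1$ and $\eps\in(0,1/2]$, and uses $n_0n_1\poly(n/\eps)$ operations. With probability at least $2/3$, it outputs a number $A\in[1,2\Adv(f)]$ and an $\eps$-deciding vector set of size at most $A$.

Consequently, for every $\gamma\in(0,1]$, one can approximate $Q(f)$ to within a factor $O(1/\gamma)$ using $n_0n_1r^\gamma\poly(n)$ operations.
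\end{theorem}

We use the regret bound for matrix multiplicative weights.

\begin{lemma}[\cite{AK16}]\label{lem:mw}
Let $0<\theta\le L$ and $\eta=\theta/(2L^2)$, and let $R\ge4L^2\ln(2d)/\theta^2$. Let $G_1,\dots,G_R$ be symmetric $d\times d$ matrices of norm at most $L$, and let $\rho_t$ be $\exp(\eta\sum_{s<t}G_s)$ divided by its trace. Then every density matrix $\rho$ satisfies
\[
\frac1R\sum_t\tr(G_t\rho_t)\ge\frac1R\sum_t\tr(G_t\rho)-\theta.
\]
\end{lemma}

For a vector set $v$, let $B(v)$ be the $X_1\times X_0$ matrix with entries $\sum_{j:x_j\ne y_j}\braket{v_{x,j}}{v_{y,j}}$, and write $\langle W,B\rangle=\sum_{x,y}W_{xy}B_{xy}$. The next lemma optimizes one weighted combination of the constraints. We prove it in Appendix~\ref{app:solver}.

\begin{lemma}\label{lem:oracle}
Let $W\in\R^{X_1\times X_0}$ satisfy $\sum_{x,y}|W_{xy}|\le1$, and let $\delta,\zeta\in(0,1)$. With probability at least $1-\zeta$, we can find a vector set $u$ of size at most $1$ such that
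\[
\langle W,B(u)\rangle\ge\langle W,B(u^*)\rangle-\delta
\]
for every vector set $u^*$ of size at most $1$. The dimension of $u$ is $\poly(n,1/\delta,\log(1/\zeta))$, and the number of operations is $n_0n_1\poly(n,1/\delta,\log(1/\zeta))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:solver}]
Suppose first that we know a number $A$ with $\Adv(f)\le A\le2n$. We apply Lemma~\ref{lem:mw} to diagonal matrices indexed by triples $(x,y,s)\in X_1\times X_0\times\{\pm1\}$, with $L=2A$ and $\theta=\eps/2$. This takes $R=\poly(n/\eps)$ rounds, and each $\rho_t$ is a distribution on triples.

In round $t$, set $(W_t)_{xy}=\rho_t(x,y,1)-\rho_t(x,y,-1)$. Obtain $u_t$ from Lemma~\ref{lem:oracle} with $\delta=\eps/(2A)$ and $\zeta=1/(3R)$. Put $v_t=\sqrt A\,u_t$ and $G_t(x,y,s)=s(1-B(v_t)_{xy})$. All $R$ calls succeed with probability at least $2/3$, and we assume that they do.

Dividing an optimal exact solution by $\sqrt A$ gives a vector set $u^*$ of size at most $1$ for which every entry of $B(u^*)$ is $1/A$. Therefore
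\[
\tr(G_t\rho_t)=A\,\langle W_t,B(u^*)-B(u_t)\rangle\le\eps/2.
\]
By Lemma~\ref{lem:mw}, every triple has $\frac1R\sum_tG_t(x,y,s)\le\eps$. So the direct sum $v=R^{-1/2}\bigoplus_tv_t$ is $\eps$-deciding, and its size is at most $A$.

Since we do not know $\Adv(f)$, we run this procedure for $A=1,2,4,\dots,2^{\lceil\log n\rceil}$. We check the constraints of each output and return the first that passes. The dimension is $\poly(n/\eps)$, so the checks fit within the time bound. The first value with $A\ge\Adv(f)$ is at most $2\Adv(f)$, and its run passes with probability at least $2/3$.

For the last claim, write the running time as $O(n_0n_1(n/\eps)^c)$ and take $\eps=\frac12r^{-\gamma/c}$. Theorem~\ref{thm:spectral} gives $A/2\le\Adv(f)\le16(1+c/\gamma)A$, and $Q(f)=\Theta(\Adv(f))$.
\end{proof}

\appendix

\section{Proofs for Optimal Robustness}\label{app:robust}

We begin with the two lemmas used for Theorem~\ref{thm:spectral}.

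\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Define $V\ket{x}=\sum_j\ket j\ket x\ket{v_{x,j}}$. The matrix $V^\top V$ is diagonal with entries at most $A$, so $\|V\|^2\le A$. The matrix
\[
V^\top\Bigl(\sum_j\proj j\otimes(M\circ\Delta_j)\otimes I\Bigr)V
\]
has $(x,y)$ entry $M_{xy}\sum_{j:x_j\ne y_j}\braket{v_{x,j}}{v_{y,j}}$. This equals $M_{xy}(1-E_{xy})$ for all $x,y$, because $M_{xy}=0$ when $f(x)=f(y)$. The middle factor has norm $\max_j\|M\circ\Delta_j\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Let $h=w/2$ and $c=s+h$, and let $\chi(u)=\max\{0,1-|u|/h\}$. Define
\[
g(t)=\frac1h\int_0^t\bigl(\chi(u-c)+\chi(u+c)\bigr)\,du.
\]
The integrand is even and nonnegative. On $[0,\infty)$ it is supported on $[s,s+w]$ and has integral $h$. So $g$ is odd and takes the stated values.

Let $D$ be diagonal with entries $(-1)^{f(x)}$. A real symmetric matrix $M$ is an adversary matrix exactly when $DMD=-M$. Since $Dg(\Gamma)D=g(D\Gamma D)=g(-\Gamma)=-g(\Gamma)$, the matrix $g(\Gamma)$ is an adversary matrix.

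Let $Z_j$ be diagonal with entries $(-1)^{x_j}$. For every $M$ we have $M\circ\Delta_j=\frac12(M-Z_jMZ_j)$, and hence
\begin{equation}\label{eq:comm}
\|M\circ\Delta_j\|=\tfrac12\|[M,Z_j]\|.
\end{equation}
The function $\chi$ is the Fourier transform of the Fej\'er kernel $F(\xi)=(1-\cos h\xi)/(\pi h\xi^2)$, which is a probability density. That is, $\chi(u)=\int e^{i\xi u}F(\xi)\,d\xi$. By Fubini's theorem,
\[
g(\Gamma)=\frac2h\int\cos(c\xi)\,\frac{e^{i\xi\Gamma}-I}{i\xi}\,F(\xi)\,d\xi.
\]
The identity $[e^{i\xi\Gamma},Z_j]=i\xi\int_0^1e^{iu\xi\Gamma}[\Gamma,Z_j]e^{i(1-u)\xi\Gamma}\,du$ shows that $\|[e^{i\xi\Gamma},Z_j]\|\le|\xi|\,\|[\Gamma,Z_j]\|$. Therefore
\[
\|[g(\Gamma),Z_j]\|\le\frac2h\|[\Gamma,Z_j]\|=\frac4w\|[\Gamma,Z_j]\|,
\]
and \eqref{eq:comm} completes the proof.
\end{proof}

Next we prove the two lemmas used for Theorem~\ref{thm:entropy}. Recall that $\sqrt\tau=1/(32A)$.

\begin{proof}[Proof of Lemma~\ref{lem:test}]
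Let $z$ be the string in the definition of a settled distribution. Put $\omega_j=\mathbb E_{x\sim\mu}[a_{x,j}^2]$, so that $\sum_j\omega_j\le A$. For $u\in\{0,1\}^n$, define
\[
d(u)=\frac1A\sum_{j:u_j\ne z_j}\omega_j\in[0,1].
\]

Let $y\in X_0$. If $x_j\ne y_j$, then $y_j\ne z_j$ or $x_j\ne z_j$. Cauchy--Schwarz gives $\mathbb E[a_{x,j}]\le\sqrt{\omega_j}$ and $\mathbb E[a_{x,j}\mathbf 1_{x_j\ne z_j}]\le\sqrt{\tau\omega_j}$. Averaging \eqref{eq:positive} over $x\sim\mu$ and using Cauchy--Schwarz again, we get
\[
\frac12\le\sum_{j:y_j\ne z_j}a_{y,j}\sqrt{\omega_j}+\sum_ja_{y,j}\sqrt{\tau\omega_j}\le A\sqrt{d(y)}+A\sqrt\tau.
\]
Thus $\sqrt{d(y)}\ge15/(32A)$. On the other hand, $\mathbb E_{x\sim\mu}[d(x)]\le\tau$. By Markov's inequality, $\sqrt{d(x)}\le7/(32A)$ with probability at least $48/49$.

On input $u$, prepare a state with amplitude $\sqrt{\omega_j/A}$ on each index $j$, and put the remaining amplitude on a dummy state that is never marked. One query marks the indices with $u_j\ne z_j$, and the marked part has norm $\sqrt{d(u)}$. Amplitude estimation \cite{BHMT02} determines such a norm to additive error $\alpha$, with failure probability $1/100$, using $O(1/\alpha)$ queries. Take $\alpha=1/(10A)$, and accept if the estimate is below $11/(32A)$. Each $y\in X_0$ is accepted with probability at most $1/100$, and $x\sim\mu$ is rejected with probability at most $1/49+1/100<1/25$.
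\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We build a decision tree. For a node $u$, let $\pi_u$ be the probability that $x\sim\mu$ reaches it, and let $\mu_u$ be the conditional distribution. If $\mu_u$ is settled, then $u$ is a leaf. Otherwise some bit $j(u)$ has a rarer value of probability $p_u\in(\tau,1/2]$ under $\mu_u$, and $u$ queries that bit. Ties are broken arbitrarily. Both children have positive probability. No bit is queried twice on a path, so the tree is finite.

Give weight $p_u^{-1/2}$ to the edge for the rarer value, and weight $p_u^{1/2}$ to the other edge. The \emph{cost} of a node is the total weight of its path from the root. The expected cost of the leaf reached by $x\sim\mu$ is
\[
\sum_u\pi_u\bigl(p_u\cdot p_u^{-1/2}+(1-p_u)p_u^{1/2}\bigr)\le2\sum_u\pi_u\sqrt{p_u},
\]
where the sums run over internal nodes. The entropy of this leaf is at most $\log n_1$, so the chain rule gives
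\[
\sum_u\pi_up_u\log(1/p_u)\le\log n_1.
\]
The function $\sqrt p\log(1/p)$ first increases and then decreases, so its minimum on $[\tau,1/2]$ is at an endpoint. Its value at $\tau$ is $\log(32A)/(16A)\le5/16$, which is less than its value at $1/2$. Hence the expected cost is at most
\[
\beta=\frac{32A\log n_1}{\log(32A)}.
\]

On each path, cut the tree at the first node whose cost exceeds $25\beta$, if there is one, and label that node $\bot$. By Markov's inequality, $x\sim\mu$ reaches such a node with probability at most $1/25$. Every edge has weight at most $32A$, so every leaf of the pruned tree has cost at most $25\beta+32A$. Let $g(x)$ be $\bot$ if $x$ reaches a leaf with that label, and the name of its leaf otherwise.

It remains to bound the number of queries. For $x\in\{0,1\}^n$ and an internal node $u$ on its path in the pruned tree, let $w_u(x)$ be the weight of the edge that $x$ takes out of $u$. Define
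\[
\ket{v_{x,j}}=\sum_{u\text{ on the path of }x,\ j(u)=j}\sqrt{w_u(x)}\,\ket u.
\]
Then $\sum_j\|v_{x,j}\|^2$ is the cost of the leaf of $x$. A node contributes to $\sum_{j:x_j\ne y_j}\braket{v_{x,j}}{v_{y,j}}$ only if the paths of $x$ and $y$ separate there. In that case it contributes $1$, because its two edge weights have product $1$. By Theorem~\ref{thm:known}(b), we can compute the leaf, and hence $g$, with $O(\beta+A)$ queries.
\end{proof}

For Lemma~\ref{lem:direct} we use two standard facts. Let $P_\Theta$ project onto the eigenvectors of a unitary $U$ whose phases lie in $[-\Theta,\Theta]$. Phase estimation \cite{CEMM98}, repeated to reduce the error, accepts a state $\ket\psi$ with probability between $\|P_0\ket\psi\|^2$ and $\|P_\Theta\ket\psi\|^2+\delta$. For constant $\delta$, it uses $O(1/\Theta)$ controlled applications of $U$ and $O(\log(2/\Theta))$ extra qubits. The effective spectral gap lemma \cite[Lemma 4.2]{LMR11} states that if $U=(2\Pi-I)(2\Lambda-I)$ for projectors $\Pi$ and $\Lambda$, and $\Lambda\ket\phi=0$, then $\|P_\Theta\Pi\ket\phi\|\le\frac\Theta2\|\phi\|$.

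\begin{proof}[Proof of Lemma~\ref{lem:direct}]
For $x\in X_1$ and $y\in X_0$, define vectors in $\R^{2nm}$ by
\begin{equation}\label{eq:ab}
\ket{a_x}=\sum_j\ket j\ket{v_{x,j}}\ket{x_j},\qquad\ket{b_y}=\sum_j\ket j\ket{v_{y,j}}\ket{1-y_j}.
\end{equation}
Then $\hat E_{xy}=1-\braket{a_x}{b_y}$, so $d=\rank\hat E\le\min\{r,2nm+1\}$. With \eqref{eq:john}, this proves the last sentence of the lemma.

Write $\hat E_{xy}=\braket{p_x}{q_y}$ with $\|p_x\|^2,\|q_y\|^2\le\eta$. Project the $p_x$ onto the span of the $q_y$, and then project the $q_y$ onto the span of the new $p_x$. This preserves the inner products and does not increase any norm, and it leaves all the vectors in a space of dimension $d$.

We work in $\mathbb C\ket{\hat0}\oplus\mathbb C^{2nm}\oplus\mathbb C^d$, with $p_x$ and $q_y$ in the last summand. Set $\lambda^2=4/(1-\eta^2)$ and
\[
\ket{\psi_x}=\ket{\hat0}+\frac1{\sqrt A}\ket{a_x}+\lambda\ket{p_x},\qquad
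\ket{\phi_y}=\ket{\hat0}-\sqrt A\ket{b_y}-\frac1\lambda\ket{q_y}.
\]
Then $\braket{\psi_x}{\phi_y}=1-\braket{a_x}{b_y}-\hat E_{xy}=0$. Let $\Lambda$ project onto the span of the $\ket{\psi_x}$. For an input $u$, let
\[
\Pi_u=\proj{\hat0}\oplus\Bigl(\sum_j\proj j\otimes I\otimes\proj{u_j}\Bigr)\oplus I_d.
\]
The unitary $U=(2\Pi_u-I)(2\Lambda-I)$ costs two queries. We run phase estimation of $U$ on $\ket{\hat0}$.

On input $x\in X_1$, the unitary fixes $\ket{\psi_x}$, so
\[
\|P_0\ket{\hat0}\|^2\ge\frac1{\|\psi_x\|^2}\ge\frac1{2+\lambda^2\eta}.
\]
On input $y\in X_0$, we have $\Lambda\ket{\phi_y}=0$ and $\Pi_y\ket{\phi_y}=\ket{\hat0}-\ket{q_y}/\lambda$, and $\|\phi_y\|\le2A$. The effective spectral gap lemma gives
\[
\|P_\Theta\ket{\hat0}\|\le\frac{\sqrt\eta}\lambda+\Theta A.
\]
Since $\lambda^2(1-\eta^2)>2\eta$, we have $\eta/\lambda^2<1/(2+\lambda^2\eta)$. So if $\Theta A$ and $\delta$ are small enough constants, depending only on $\eta$, then the acceptance probabilities in the two cases are separated by a constant. A constant number of independent copies and a threshold measurement compute $f$, with $O(A)$ queries and $O(\log(nmA))$ qubits.
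\end{proof}

\paragraph{Comparison with the Singular Value Conditions}
We check that \cite[Theorem 16]{CKW23}, with the constant $c=100$ used in its proof, is covered by Lemma~\ref{lem:direct}. That theorem concerns the unit vectors $\ket{\psi'_x}$ and $\ket{\phi'_y}$ obtained by normalizing $\ket{\hat0}+\ket{a_x}/\sqrt{cA}$ and $\ket{\hat0}-\sqrt{cA}\ket{b_y}$. Before normalization, these vectors have inner product $\hat E_{xy}$ and norms at most $\sqrt{1.01}$ and $\sqrt{101}A$.

Let $M$ have rows $\bra{\psi'_x}$ and singular values $s_1\ge s_2\ge\cdots$. The hypotheses of that theorem imply that for some $\kappa$,
\[
\max_{x,y}|\braket{\psi'_x}{\phi'_y}|\le\frac{s_\kappa}{20A\sqrt{n_1}}\qquad\text{and}\qquad s_{\kappa+1}\le\frac1{600A}.
\]
In our normalization, the first inequality gives $|\hat E_{xy}|\le0.51s_\kappa/\sqrt{n_1}$. Let $P$ project onto the top $\kappa$ right singular vectors of $M$. Then $\|P\phi'_y\|\le\|M\phi'_y\|/s_\kappa\le1/(20A)$ and $\|(I-P)\psi'_x\|\le s_{\kappa+1}$. Splitting each inner product along $P$ and $I-P$ gives
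\[
\gamma_2(\hat E)\le10.1A\left(\frac1{20A}+\frac1{600A}\right)<0.53.
\]

\section{Proofs of the Lower Bounds}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
We use a Gilbert--Varshamov argument. Choose $G\in\F_q^{(4k+1)\times L}$ uniformly at random, and let $G'$ consist of its first $4k$ rows. Note that $L\le11k/\eps$.

The probability that some $2k$ columns of $G'$ are linearly dependent is at most
\[
\binom L{2k}q^{2k}q^{-4k}\le\left(\frac{15}{\eps q}\right)^{2k}\le\left(\frac{15}{32}\right)^2<\frac14.
\]
For each nonzero $u\in\F_q^{4k+1}$, the word $uG$ is uniformly distributed. So the probability that one of these words has at least $10k$ zeros is at most
\[
q^{5k}\binom L{10k}q^{-10k}\le\left(\frac3{\eps\sqrt q}\right)^{10k}\le\left(\frac34\right)^{10}<\frac14.
\]
Fix a matrix $G$ for which neither event occurs. Choose distinct $\alpha_0,\alpha_1,\alpha_2\in\F_q$, and let $C_b=\{uG:u_{4k+1}=\alpha_b\}$. Each $C_b$ is a translate of the row space of $G'$, so it is $2k$-wise independent. Distinct vectors $u$ give words that agree in fewer than $10k\le\eps L$ positions. In particular, the three sets are disjoint and each has $q^{4k}$ elements.
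\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:adversary}]
On $\R^\Sigma$, let $e_0$ project onto the constant functions, and let $e_1=I-e_0$. On $(\R^\Sigma)^{\otimes L}$, let $P_i^{(L)}$ be the sum of all tensor products of $i$ copies of $e_1$ and $L-i$ copies of $e_0$. These are mutually orthogonal projectors. The range $\mathcal V$ of $\sum_{i\le k}P_i^{(L)}$ is spanned by the functions that depend on at most $k$ positions. Define
\[
G_k^{(L)}=\sum_{i<k}(k-i)P_i^{(L)},
\]
and write $G=G_k^{(L)}$. Then $\|G\|=k$. Separating the first position gives
\[
G=e_0\otimes G_k^{(L-1)}+e_1\otimes G_{k-1}^{(L-1)}=I\otimes G_{k-1}^{(L-1)}+e_0\otimes\sum_{i<k}P_i^{(L-1)}.
\]

Identify words with their encodings, so that $\Delta_j$ is defined on all of $\Sigma^L$. Suppose that bit $j$ belongs to the first symbol; the other positions are symmetric. Let $\Delta\in\R^{\Sigma\times\Sigma}$ indicate the pairs of symbols that differ in this bit. Since $I\circ\Delta=0$,
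\[
G\circ\Delta_j=(e_0\circ\Delta)\otimes\sum_{i<k}P_i^{(L-1)}.
\]
If the bit is constant, then $e_0\circ\Delta=0$. Otherwise $e_0\circ\Delta$ consists of a $p|\Sigma|\times(1-p)|\Sigma|$ block with entries $1/|\Sigma|$, together with its transpose. So $\|G\circ\Delta_j\|\le\sqrt{p(1-p)}$. Both $G$ and $G\circ\Delta_j$ are symmetric, and their ranges lie in $\mathcal V$.

Let $R_b$ restrict a function on $\Sigma^L$ to $C_b$ and multiply it by $\sqrt{|\Sigma|^L/|C_b|}$. The product of two functions in $\mathcal V$ is a sum of functions that depend on at most $2k$ positions, so it has the same average on $C_b$ as on $\Sigma^L$. Hence $R_b$ is an isometry on $\mathcal V$. It follows that $\hat\Gamma=R_1GR_0^\top$ has norm $k$, and that
\[
\|\hat\Gamma\circ\Delta_j\|=\|R_1(G\circ\Delta_j)R_0^\top\|\le\sqrt{p(1-p)}.
\]
Place $\hat\Gamma$ and its transpose in the $C_1\times C_0$ and $C_0\times C_1$ blocks of an otherwise zero matrix. This is an adversary matrix for $f$, and Theorem~\ref{thm:known}(a) gives the bound.
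\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The acceptance probability has the form $\|MU_TO_x\cdots O_xU_0\ket0\|^2$, where $M,U_0,\dots,U_T$ have norm at most $1$. Complex $2^S\times2^S$ matrices form a real space of dimension $2\cdot4^S$. By the volume bound, its spectral norm unit ball contains a $\delta$-net with at most $(3/\delta)^{2\cdot4^S}$ points.

Take $\delta=1/(13(T+2))$, and replace each of the $T+2$ matrices by a nearest point of the net. This moves the final vector by at most $1/13$, so it changes each acceptance probability by at most $2/13<1/6$. Comparing the new values with $1/2$ recovers the function. The function is therefore determined by $T+2$ points of the net.
\end{proof}

\section{Proof for the Numerical Solver}\label{app:solver}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
The case $W=0$ is trivial, and scaling $W$ up only strengthens the guarantee. So assume that $\sum_{x,y}|W_{xy}|=1$. Extend $W$ to a symmetric $X\times X$ matrix with zero diagonal blocks. Put $D_x=\frac12\sum_y|W_{xy}|$, so that $\sum_xD_x=1$. Inputs with $D_x=0$ receive zero vectors and are ignored from now on.

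\textbf{Reformulation:} Let $H$ be the block diagonal matrix, indexed by pairs $(j,x)$, with
\[
H_{(j,x),(j,y)}=\frac{W_{xy}(\Delta_j)_{xy}}{2\sqrt{D_xD_y}}.
\]
Each block $H_j$ satisfies $|z^\top H_jz|\le\frac14\sum_{x,y}|W_{xy}|(z_x^2/D_x+z_y^2/D_y)=\|z\|^2$, so $\|H\|\le1$. Let $I_x$ project onto the coordinates $(j,x)$ with $j\in[n]$.

Associate with a vector set $u$ the matrix $V$ whose row $(j,x)$ is $\sqrt{D_x}\bra{u_{x,j}}$. Then $\tr(HVV^\top)=\langle W,B(u)\rangle$, and $u$ has size at most $1$ exactly when $\tr(I_xVV^\top)\le D_x$ for all $x$. By adding one private coordinate for each input, we can make $\sum_j\|u^*_{x,j}\|^2=1$ for all $x$ without changing $B(u^*)$. This gives a density matrix $\rho^*$ with $\tr(I_x\rho^*)=D_x$ and $\tr(H\rho^*)=\langle W,B(u^*)\rangle$.

\textbf{Rounding:} Put $\theta=\delta/4$. For a density matrix $\sigma=VV^\top$, define
\[
e(\sigma)=\sum_x\max\{0,\tr(I_x\sigma)-D_x\},\qquad\Phi(\sigma)=\tr(H\sigma)-e(\sigma)/\theta.
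\]
For each $x$ with $\tr(I_x\sigma)>D_x$, scale down the corresponding rows of $V$ until equality holds. Call the result $V'$. Since $(\sqrt a-\sqrt b)^2\le a-b$ for $a\ge b\ge0$, we have $\|V-V'\|_F^2\le e(\sigma)$. Therefore
\begin{equation}\label{eq:round}
\tr(HV'V'^\top)\ge\tr(H\sigma)-2\sqrt{e(\sigma)}\ge\Phi(\sigma)-\theta.
\end{equation}
It suffices to find a factored density matrix with $\Phi(\sigma)\ge\tr(H\rho^*)-3\theta$.

\textbf{Iteration:} Apply Lemma~\ref{lem:mw} with $L=1+1/\theta$, for $R=\poly(n/\theta)$ rounds. In round $t$ we compute, as described below, a density matrix $\sigma_t=V_tV_t^\top$ with
\begin{equation}\label{eq:sketch}
|\tr(H(\sigma_t-\rho_t))|\le\theta,\qquad\sum_x|\tr(I_x(\sigma_t-\rho_t))|\le\theta^2.
\end{equation}
We then set
\[
G_t=H-\frac1\theta\sum_{x:\tr(I_x\sigma_t)>D_x}(I_x-D_xI).
\]
This matrix has norm at most $L$. It satisfies $\tr(G_t\sigma_t)=\Phi(\sigma_t)$ and $\tr(G_t\rho^*)=\tr(H\rho^*)$. By \eqref{eq:sketch}, we also have $|\tr(G_t(\sigma_t-\rho_t))|\le2\theta$. Lemma~\ref{lem:mw} now gives
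\[
\max_t\Phi(\sigma_t)\ge\frac1R\sum_t\tr(G_t\rho_t)-2\theta\ge\tr(H\rho^*)-3\theta.
\]
We round the best $\sigma_t$ using \eqref{eq:round}.

\textbf{Computing $\sigma_t$:} Let $M_t=\eta\sum_{s<t}G_s$ and $\alpha=\theta^2/5$. We have $\|M_t\|\le\eta RL=\poly(n/\theta)$. Truncating the Taylor series of $e^{z/2}$ gives a polynomial $h$ of degree $\poly(n/\theta)$ with
\[
(1-\alpha)e^{M_t}\preceq h(M_t)^2\preceq(1+\alpha)e^{M_t}.
\]
Draw a fresh matrix $Z$ with $\ell$ columns and independent standard Gaussian entries, and set
\[
V_t=\frac{h(M_t)Z}{\|h(M_t)Z\|_F}.
\]
For any fixed positive semidefinite $C$, the estimate $\tr(Z^\top CZ)/\ell$ is within a factor $1\pm\alpha$ of $\tr C$, except with probability $2e^{-\Omega(\alpha^2\ell)}$ \cite{AT11}. We apply this to $C=h(M_t)Yh(M_t)$, where $Y$ ranges over $I$, $I+H$, and the $I_x$. With $\ell=O(\alpha^{-2}\log(R|X|/\zeta))$, all the estimates in all rounds succeed with probability at least $1-\zeta$. In that case, each such $Y$ satisfies
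\[
\left(\frac{1-\alpha}{1+\alpha}\right)^2\tr(Y\rho_t)\le\tr(Y\sigma_t)\le\left(\frac{1+\alpha}{1-\alpha}\right)^2\tr(Y\rho_t).
\]
Since $\alpha\le1/80$, the relative error is at most $5\alpha=\theta^2$. Summing over $Y=I_x$ gives the second part of \eqref{eq:sketch}. Taking $Y=I+H$ gives $|\tr(H(\sigma_t-\rho_t))|\le2\theta^2\le\theta$, which is the first part.

Finally, $M_t$ is a multiple of $H$ plus a diagonal matrix, so multiplying a vector by $M_t$ or by $H$ takes $O(nn_0n_1)$ operations. The algorithm performs $\poly(n,1/\delta,\log(1/\zeta))$ such multiplications and never forms $\rho_t$ or $\sigma_t$. Its output has dimension $\ell$.
\end{proof}

\end{document}
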